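# Consensus and Closest Strings with Outliers in Optimal Exponential Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Correcting sequencing errors amounts to recovering a string from noisy copies, some of which should be discarded. The two standard formulations bound either the average or the maximum Hamming distance to the retained copies, and both are fixed parameter tractable in that distance when no copies are discarded. We determine the optimal base of the exponential dependence on the distance, for every alphabet. Let $\sigma\ge2$ be the alphabet size and put
$$\gamma=\sigma^{\sigma/(\sigma-1)},$$
so that $\gamma=4$ for binary strings and $\gamma<6.35$ for DNA. We prove the following.

- *Consensus String with Outliers* and *Consensus Patterns* with average distance $\delta$ can be solved deterministically in time $(\gamma+\epsilon)^\delta$ times a polynomial, for any fixed $\sigma$ and $\epsilon>0$ and any number of outliers. The previous dependence was $\delta^{O(\delta)}\sigma^\delta$.
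- *Closest String* with radius $d$ can be solved in randomized time $\gamma^d$ times a polynomial, and in deterministic time $\gamma^{d+o(d)}$ times a polynomial. The method extends to outliers and to *Closest Substring*. The optimal base was previously known only for binary strings and randomized algorithms.
- For any $\sigma$, replacing $\gamma$ by a smaller constant for *Consensus String with Outliers* or for *Closest String* would solve CNF-SAT with $v$ variables and $M$ clauses in randomized time $(2-\epsilon)^vM^{O(1)}$.

## 1 Introduction

Before DNA reads are assembled, reads that cover the same stretch of the genome are compared in order to remove errors. Most reads have only a few errors, but contaminated or badly sequenced reads can be arbitrary. Boucher, Lo and Lokshtanov [2] modelled this task by the following problem.

*Consensus String with Outliers*
*Input:* A multiset $S$ of $n$ strings in $\Sigma^\ell$, and integers $k<n$ and $d$.
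*Question:* Is there a string $x$, together with $n-k$ members of $S$, whose Hamming distances to $x$ sum to at most $d$?

The natural parameter is $\delta=d/(n-k)$, the number of errors in an average retained read. Three related problems are also standard.

- In *Closest String with Outliers*, each of the $n-k$ distances must be at most $d$. The case $k=0$ is *Closest String*.
- In *Consensus Patterns* and *Closest Substring*, the inputs are $n$ texts, each with at most $m$ substrings of length $\ell$, called *windows*. The distance from $x$ to a text is the distance to its nearest window. The first problem bounds the sum of the distances and the second bounds their maximum. We allow $k$ outlier texts in both.

We ask how the running time must grow with the number of errors per read. There is a natural guess. Every collection of strings has a string within average distance $(1-1/\sigma)\ell$. At that distance, trying all $\sigma^\ell$ strings costs a factor $\gamma$ per error. We show that this rate can be achieved however long the strings are, and that it cannot be beaten without a faster algorithm for satisfiability.

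**Our Results.** Let $L$ be the size of the input. Unless stated otherwise, $\sigma$ is fixed.

- *Consensus String with Outliers* and *Consensus Patterns* can be solved deterministically in time $\gamma^\delta\,2^{O(\sqrt{\delta\log L})}L^{O(1)}$. If $\sigma$ is part of the input, they can be solved in time $(240\sigma)^\delta L^{O(1)}$, with an absolute constant in the exponent (Theorem 2).
- *Closest String* can be solved in randomized time $\gamma^dL^{O(1)}$, even if $\sigma$ is part of the input (Theorem 3).
- *Closest String*, *Closest Substring* and their outlier versions can be solved deterministically in time $\gamma^d\,2^{O(\sqrt{d\log(2Qd)})}Q^{O(\log 2d)}L^{O(1)}$, where $Q=(k+1)m$ and $m=1$ for *Closest String* (Theorem 4).
- A smaller base for *Consensus String with Outliers* or *Closest String* would give an exponential improvement over exhaustive search for CNF-SAT (Theorem 5). This carries over to *Closest Substring*. For *Consensus Patterns* we prove only the upper bound.

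The first algorithm predicts the consensus from left to right by a weighted vote of the input strings. Every possible consensus of small cost receives a large probability, and few strings can have large probability. The second algorithm is a local search whose moves change according to a cooling schedule. The schedule is chosen so that the effect of one round is given by an exact product formula.

Each hardness proof has its own obstacle. With outliers, we must express an arbitrary constraint through the sum of the $n-k$ smallest distances. We do this by inverting the corresponding linear operator on functions of low degree. For *Closest String* with $\sigma\ge3$, one input string can test the placement of only one symbol in each block of our construction. We recover the other symbols from parity checks on an expander.

Lower bounds of this kind are usually based on the Strong Exponential Time Hypothesis for bounded clause width. A refutation of the Exponential Time Hypothesis, and hence of the strong form, was announced in 2026 [12]. We neither use nor assess that claim. Our reductions start from formulas of unrestricted width and size. We know of no $(2-\epsilon)^vM^{O(1)}$-time algorithm for such formulas, and our optimality claims are conditional on there being none.

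### Related Work

Marx [10] solved *Consensus Patterns* in time $\delta^{O(\delta)}\sigma^\delta L^{O(1)}$ by enumerating subhypergraphs, and [2] adapted his algorithm to outliers. To our knowledge, these were the best bounds.

For *Closest String*, Gramm, Niedermeier and Rossmanith [6] obtained the dependence $d^{O(d)}$, and Ma and Sun [9] obtained $(16\sigma)^d$. A series of improvements led to the randomized algorithms of Chen, Ma and Wang [4], with base $5$ for binary strings. Fischer and Habib [5] recently reached $4^d$ for binary strings with a randomized local search. They name larger alphabets and *Closest Substring* as the next targets. Their work is the closest to Section 3.

Boucher and Ma [3] introduced *Closest String with Outliers*. For *Closest Substring*, the algorithms of [9, 10] have a polynomial factor of degree $O(\log d)$, as ours does.

Abboud et al. [1] showed that exhaustive search is conditionally optimal for binary *Closest String*. For large alphabets, Lokshtanov, Marx and Saurabh [8] gave a conditional lower bound of the form $\sigma^{\Omega(d)}$, which does not determine the base.

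We borrow several tools.

- The weight update in Section 2 is the Soft-Bayes rule [13], which goes back to [7].
- The derandomization follows the covering-code approach to local search [11].
- The hardness proofs use Schuler's width reduction [14], balanced blocks in the spirit of [1, 8], the unique-neighbour argument for expander codes [15], and random padding as in [2].

### Preliminaries

We take $\Sigma=\{0,\dots,\sigma-1\}$ and write $x[j]$ for the $j$th symbol of $x$. For strings of length $\ell$, $\operatorname{dist}(x,y)$ is the Hamming distance and $\operatorname{agr}(x,y)=\ell-\operatorname{dist}(x,y)$. We write $[P]$ for the indicator of a statement $P$. All four problems are trivial for $d=0$, so we assume $d\ge1$. Randomized algorithms may err with probability $1/3$.

## 2 Solving Consensus String with Outliers

We list every string that could be the consensus of a low-cost part of the input.

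**Definition 1.** Let $S\subseteq\Sigma^\ell$. A string $x$ is a *$\delta$-consensus* of $S$ if there is a probability distribution $\mu$ on $S$ such that, for $s\sim\mu$:

1. for every $j$, the symbol $x[j]$ is a most likely value of $s[j]$;
2. $E[\operatorname{dist}(s,x)]\le\delta$.

Put $\phi_j=\Pr[s[j]=x[j]]$. Then $\phi_j\ge1/\sigma$ and $\sum_j(1-\phi_j)\le\delta$. By convexity, $\ln(1/\phi)\le(1-\phi)\ln\gamma$ on $[1/\sigma,1]$. So a predictor that knew $\mu$ would give $x$ probability $\prod_j\phi_j\ge\gamma^{-\delta}$. The following inequality lets us do almost as well without knowing $\mu$.

**Lemma 1.** *Let $B\ge\sigma$, $\theta=1/B$ and $A=\ln\gamma+2\sigma\theta$. For all $q\in(0,1]$ and $\phi\in[1/\sigma,1]$,*
$$\ln\frac1q\le A(1-\phi)+B\Big(\phi\ln\big(1-\theta+\tfrac{\theta}{q}\big)+(1-\phi)\ln(1-\theta)\Big).\tag{1}$$

*Proof.* The right side is affine in $\phi$, so it suffices to check the two endpoints. For $\phi=1$, concavity of the logarithm gives $\ln(1-\theta+\theta/q)\ge\theta\ln(1/q)$, as required.

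Let $\phi=1/\sigma$, and put $u=\sigma\theta\le1$. Then $B\phi=1/u$ and $B(1-\phi)=(\sigma-1)/u$. Concavity gives
$$\ln\big(1-\theta+\tfrac\theta q\big)\ge(1-u)\ln\frac{1-\theta}{1-u}+u\ln\frac1{\sigma q},$$
where the first term is read as $0$ if $u=1$. Define
$$f(t)=-\frac{1-t}{t}\ln(1-t)=1-\sum_{i\ge1}\frac{t^i}{i(i+1)}.$$
On $(0,1]$ we have $1-t\le f(t)\le1$. Since $(\sigma-u)/u=(1-\theta)/\theta$, the term of (1) that is multiplied by $B$ contributes at least
$$\ln\frac1q-\ln\sigma-f(\theta)+f(u)\ge\ln\frac1q-\ln\sigma-u.$$
Finally, $A(1-1/\sigma)\ge\ln\sigma+u$. ∎

**Theorem 1.** *Let $S\subseteq\Sigma^\ell$ have $N$ members, and let $B\ge\sigma$ be an integer. One can deterministically compute a list of*
$$\Lambda=O\big(\gamma^\delta e^{2\sigma\delta/B}N^B\big)$$
*strings that contains every $\delta$-consensus of $S$. The running time is $\Lambda\cdot(N\ell B)^{O(1)}$.*

*Proof.* We grow a tree of prefixes. Each prefix $y$ has a *mass* $p(y)$ and positive *weights* $w_y(s)$, for $s\in S$, whose sum is at most $1$. The empty prefix has mass $1$ and weights $1/N$.

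Let $y$ have length $j-1$. For $\alpha\in\Sigma$, let $q(\alpha)$ be the total weight of the strings with $s[j]=\alpha$. If $q(\alpha)>0$, we create the child $y\alpha$ with
$$p(y\alpha)=p(y)\,q(\alpha),\qquad w_{y\alpha}(s)=w_y(s)\Big(1-\theta+\theta\,\frac{[s[j]=\alpha]}{q(\alpha)}\Big).$$
The new weights sum to at most $(1-\theta)+\theta=1$. We round each of them down to a dyadic rational, losing a factor of at most $e^{1/(B\ell)}$. All weights stay above $2^{-\ell}/(eN)$, so polynomially many bits suffice.

Choose an integer $\Lambda$ between $e^{A\delta+1}N^B$ and twice this value. Discard every prefix of mass less than $1/\Lambda$, and output the surviving strings of length $\ell$. The masses on each level sum to at most $1$, so each level has at most $\Lambda$ survivors. This gives the list size and the running time.

Let $x$ be a $\delta$-consensus, witnessed by $\mu$. Follow its prefixes in the unpruned tree, and let $q_j$ be the value $q(x[j])$ used at step $j$. It is positive because $\phi_j>0$. The potential $\sum_s\mu(s)\ln w_y(s)$ starts at $-\ln N$ and is never positive. At step $j$ it increases by at least
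$$\phi_j\ln(1-\theta+\theta/q_j)+(1-\phi_j)\ln(1-\theta)-\frac1{B\ell}.$$
Summing (1) over all positions therefore gives
$$\ln\frac1{p(x)}=\sum_j\ln\frac1{q_j}\le A\delta+B\ln N+1.$$
Masses do not increase along a path, so no prefix of $x$ is discarded. ∎

The base $\gamma$ in Theorem 1 is optimal unconditionally. If $S$ consists of the $\sigma$ constant strings and $\delta=(1-1/\sigma)\ell$, then all $\sigma^\ell=\gamma^\delta$ strings are $\delta$-consensus strings.

**Theorem 2.** *Consensus String with Outliers and Consensus Patterns, with any number of outliers, can be solved deterministically in each of the following times:*

1. *$\gamma^\delta\,2^{O(\sqrt{\delta\log L})}L^{O(1)}$ for fixed $\sigma$;*
2. *$(\gamma+\epsilon)^\delta L^{O(1/\epsilon)}$ for fixed $\sigma$ and any $0<\epsilon\le1$;*
3. *$(240\sigma)^\delta L^{O(1)}$ when $\sigma$ is part of the input.*

*Proof.* Let $S$ be the set of all input strings or windows, so $N\le L$. We may assume $\delta\le\ell$. If there is a solution, take a most frequent symbol in each column of its $n-k$ retained windows. The resulting string is again a solution, and it is a $\delta$-consensus of $S$. A candidate can be tested in polynomial time by retaining the $n-k$ nearest inputs. So it suffices to list all $\delta$-consensus strings.

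Parts 1 and 2 follow from Theorem 1, with $B=\sigma+\lceil\sqrt{\delta/\ln L}\,\rceil$ and with $B=\Theta(1/\epsilon)$, respectively.

For part 3, let $x$ be a $\delta$-consensus witnessed by $\mu$. Some $s_0\in S$ has $\operatorname{dist}(s_0,x)\le\delta$, and we try every choice of $s_0$. Map each $s\in S$ to the binary string that marks the positions where $s$ differs from $s_0$. Put $\rho_j=\Pr[s[j]=s_0[j]]$, and define $y[j]=[\rho_j\le1/2]$.

We have $\min(\rho_j,1-\rho_j)\le1-\phi_j$, whether or not $x[j]=s_0[j]$. Hence $y$ is a $\delta$-consensus of the binary strings. Theorem 1, with alphabet size $2$ and $B=2$, lists it among $O(30^\delta N^2)$ candidates.

If $x[j]\ne s_0[j]$, then $\rho_j\le\phi_j$ and $\rho_j+\phi_j\le1$, so $y[j]=1$. Every other position with $y[j]=1$ has $1-\phi_j\ge1/2$, and there are at most $2\delta$ such positions. Thus $y$ has at most $3\delta$ ones, and $x$ arises from $s_0$ by changing at most $\delta$ of these positions. This leaves at most $8^\delta\sigma^\delta$ possibilities for each $y$. ∎

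## 3 Solving Closest String with Outliers

A closest string need not be a consensus of any part of the input, so a different method is needed. Fix a solution $x^*$, and call a string *good* if it is within distance $d$ of $x^*$.

We access the instance only through the following test. Given $x$, if all but $k$ inputs are within distance $d$ of $x$, the test *accepts*. Otherwise it picks $k+1$ inputs that are farther away and returns all their windows. It thus returns at most $Q=(k+1)m$ strings. All of them are at distance more than $d$ from $x$, and at least one is good. Our algorithms output only accepted strings.

**One round.** A round has parameters $0<z'<z\le1$. Put
$$K=\frac{1+(\sigma-1)z'}{1+(\sigma-2)z+z^2/z'}.$$
Given the current string $x$ and a returned string $s$, we form $x'$ as follows. Positions where $x$ and $s$ agree are left alone. Every other position $j$ is resampled independently according to this table.

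| New symbol | Probability |
|---|---|
| $x[j]$ | $(K-z')/(1-z')$ |
| $s[j]$ | $(Kz^2/z'-z')/(1-z')$ |
| each of the other $\sigma-2$ symbols | $(Kz-z')/(1-z')$ |

By the definition of $K$, these numbers sum to $1$. After clearing denominators, the inequality $Kz\ge z'$ becomes $(z-z')(1-z)\ge0$, so it holds. It implies that all three probabilities are nonnegative. Also $K\le1$, because $z\ge z'$.

**Lemma 2.** *If $s$ is good and $\operatorname{dist}(x,s)>d$, then*
$$E\big[(z')^{\operatorname{dist}(x',x^*)}\big]\ge K^d\,z^{\operatorname{dist}(x,x^*)}.$$

*Proof.* Among the positions where $x$ and $s$ differ, let $x^*$ agree with $s$ at $a$ positions, with $x$ at $b$ positions, and with neither at $c$ positions. Let $f$ count the positions where $x$ and $s$ agree with each other but not with $x^*$. Then
$$\operatorname{dist}(x,x^*)=a+c+f,\qquad\operatorname{dist}(s,x^*)=b+c+f,\qquad\operatorname{dist}(x,s)=a+b+c.$$
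So $b+c+f\le d$ and $a>f$.

A position that ends up correct with probability $p$ contributes a factor $z'+p(1-z')$ to the expectation. By independence, the expectation equals
$$\Big(\frac{Kz^2}{z'}\Big)^aK^b(Kz)^c(z')^f=z^{a+c+f}\,K^{b+c+f}\Big(\frac{Kz}{z'}\Big)^{a-f}.$$
The claim follows from $K\le1$ and $Kz\ge z'$. ∎

**The schedule.** Fix an integer $T\ge2$. Let $z_0,z_1,\dots$ be the sequence
$$1,\ \Big(\frac{T-1}T\Big)^2,\ \dots,\ \Big(\frac2T\Big)^2,\ T^{-2},\ T^{-3},\ T^{-5},\ T^{-8},\ \dots,$$
where the exponents in the second part are Fibonacci numbers. Round $i$ uses $(z,z')=(z_{i-1},z_i)$, and $K_i$ is the corresponding value of $K$.

**Lemma 3.** *For every $R$, we have $\prod_{i\le R}K_i\ge\gamma^{-1}e^{-12\sigma/T}$.*

*Proof.* Put $g(t)=1+(\sigma-1)t$ and $h=z-z'$. The denominator of $K$ equals $g(z')+\sigma h+h^2/z'$. Therefore
$$\ln\frac1K\le\frac{\sigma h}{g(z')}+\frac{h^2}{z'}.$$
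Since $g(z)g(z')\ge g(z')^2\ge4(\sigma-1)z'$,
$$\frac{\sigma h}{g(z')}=\frac{\sigma h}{g(z)}+\frac{\sigma(\sigma-1)h^2}{g(z)g(z')}\le\int_{z'}^z\frac{\sigma\,dt}{g(t)}+\frac{\sigma h^2}{4z'}.$$
The integrals sum to at most $\int_0^1\sigma\,dt/g(t)=\ln\gamma$. As $1+\sigma/4\le\sigma$, it remains to show that $\sum h^2/z'\le12/T$.

In the first part of the schedule, each term has the form $(2i+1)^2/(i^2T^2)\le9/T^2$, and there are fewer than $T$ terms. In the second part, $h^2/z'\le z^2/z'$. These bounds are $T^{-1},T^{-1},T^{-2},T^{-3},T^{-5},\dots$, and they sum to at most $3/T$. ∎

From now on, let $\Lambda=\gamma^de^{12\sigma d/T}$.

**Theorem 3.** *For every $T\ge2$, Closest String and Closest Substring with $k$ outliers can be solved in randomized time*
$$\gamma^d\,e^{12\sigma d/T}\,Q^{T+O(\log\sigma d)}\,(\sigma LT)^{O(1)}.$$
*In particular, taking $T=\sigma d$ solves Closest String in randomized time $\gamma^dL^{O(1)}$.*

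*Proof.* We may assume $d\le\ell$ and $\sigma\le L$. Let $R$ be the first index with $z_R\le1/(2\Lambda)$. The end of the schedule decreases doubly exponentially, so $R\le T+O(\log\sigma d)$. All probabilities are rationals with polynomially many bits.

A *trial* starts from an arbitrary string $x_0$. It tests the current string, branches over the at most $Q$ returned strings, and performs the next round in each branch. It stops at depth $R$, after a last test.

Follow the branch that always takes the first good string, and let $x_0,x_1,\dots$ be its strings. Put $V_i=1$ if one of $x_0,\dots,x_i$ is accepted, and $V_i=z_i^{\operatorname{dist}(x_i,x^*)}$ otherwise. Then $V_0=1$. Lemma 2 gives $E[V_i]\ge K_i^d\,E[V_{i-1}]$, so $E[V_R]\ge1/\Lambda$ by Lemma 3.

If no string is accepted, then $x_R\ne x^*$ and $V_R\le z_R$. So a trial succeeds with probability at least $1/\Lambda-z_R\ge1/(2\Lambda)$. We run $O(\Lambda)$ trials. ∎

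Few rounds are needed, so we can afford a polynomial loss in each round in order to remove the randomness.

**Theorem 4.** *For fixed $\sigma$, Closest String and Closest Substring with $k$ outliers can be solved deterministically in time*
$$\gamma^d\,2^{O(\sqrt{d\log(2Qd)})}\,Q^{O(\log2d)}\,L^{O(1)}.$$

*Proof.* Take $T=1+\lceil\sqrt{d/\log(2Qd)}\,\rceil$. Choose $R=T+O(\log2d)$ so that $z_R<1/\Lambda'$, where $\Lambda'=\Lambda(2d+2)^{6R}$. This is possible because $z_R$ decreases doubly exponentially in $R-T$.

We first arrange that $\operatorname{dist}(x,s)\le2d$ in every round. If the chosen $s$ is farther away, we replace $x$ by $s$, test again, and branch over the returned strings within distance $2d$. When $s$ is good, this replacement decreases $\operatorname{dist}(x,x^*)$. Any two good strings are within distance $2d$, so a good choice remains. There are now at most $Q^2$ choices per round.

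Split the positions where $x$ and $s$ differ into six parts of size at most $\lceil d/3\rceil$. Rename the symbols in each position so that $x[j]=0$ and $s[j]=1$. On a part of size $p$, the round then draws a word $w\in\Sigma^p$ from a distribution that depends only on $p$ and the round number.

For integers $0\le i\le p$ and $0\le t\le\log_2\Lambda'$, let
$$Y_{i,t}=\{y\in\Sigma^p:\Pr[\operatorname{dist}(w,y)=i]\ge2^{-t}\}.$$
We greedily compute a set $H_{i,t}\subseteq\Sigma^p$ that contains a word at distance exactly $i$ from each $y\in Y_{i,t}$. By averaging, some word always serves a $2^{-t}$ fraction of the remaining $y$. Hence $|H_{i,t}|\le2^t(1+p\ln\sigma)$. All these sets are computed once, in total time $\sigma^{d}d^{O(1)}\le\gamma^dd^{O(1)}$.

In place of sampling, we branch in each part over $i$, $t$ and a word of $H_{i,t}$. We cut a branch when the sum $\tau$ of all its values of $t$ exceeds $\log_2\Lambda'$. For fixed choices of the returned strings and the pairs $(i,t)$, there are at most $\Lambda'(2d)^{O(R)}$ branches. So the whole tree has size $\Lambda(2Qd)^{O(R)}$, which is within the claimed bound.

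To prove correctness, always choose a good $s$. Let $y$ be the restriction of $x^*$ to a part. Some $i$ satisfies
$$\Pr[\operatorname{dist}(w,y)=i]\,(z')^i\ge\frac{E[(z')^{\operatorname{dist}(w,y)}]}{p+1}.$$
Take $t$ with $2^{-t}\le\Pr[\operatorname{dist}(w,y)=i]<2^{1-t}$. Then
$$2^{-t}(z')^i\ge\frac{E[(z')^{\operatorname{dist}(w,y)}]}{2d+2}.$$
Choose a word of $H_{i,t}$ at distance $i$ from $y$. Multiplying over the six parts and using Lemmas 2 and 3, we see that this branch maintains
$$2^{-\tau}z_r^{\operatorname{dist}(x_r,x^*)}\ge1/\Lambda'$$
after every round $r$. In particular $\tau\le\log_2\Lambda'$, so every $t$ is in range and the branch is never cut. Unless a string is accepted earlier, the inequality for $r=R$ forces $x_R=x^*$. ∎

## 4 Hardness Results

**Theorem 5.** *Fix $\sigma\ge2$ and $0<\epsilon<1$. Suppose that, over an alphabet of size $\sigma$, there is a randomized algorithm for either*

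- *Consensus String with Outliers in time $(\gamma-\epsilon)^\delta L^{O(1)}$, or*
- *Closest String in time $(\gamma-\epsilon)^dL^{O(1)}$.*

*Then, for some $\epsilon'>0$, CNF-SAT with $v$ variables and $M$ clauses can be solved in randomized time $(2-\epsilon')^vM^{O(1)}$.*

Both reductions start from an intermediate problem. A *pattern* is a pair $(C,\pi)$, where $C$ is a nonempty set of positions and $\pi\in\Sigma^C$. Its *width* is $|C|$. In *Pattern Avoidance* we are given $M$ patterns, and we ask for a string $x\in\Sigma^\ell$ that matches none of them.

**Lemma 4.** *Suppose that, for some constants $\eta,\omega>0$, Pattern Avoidance with width at most $\omega\ell$ can be solved in randomized time $\sigma^{(1-\eta)\ell}M^{O(1)}$. Then the conclusion of Theorem 5 holds.*

*Proof.* Let $w=\lceil\omega'v\rceil$ for a small constant $\omega'>0$. While some clause has more than $w$ literals, branch in two ways [14]. Either shorten the clause to its first $w$ literals, or set those literals to false and simplify. A path has at most $M$ steps of the first kind and at most $1/\omega'$ of the second. We obtain polynomially many formulas of width at most $w$, and one of them is satisfiable exactly when the input is.

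Choose constants $g$ and $p$ with $2^g\le\sigma^p\le2^{(1+\eta/2)g}$. Encode each group of $g$ variables by $p$ symbols, using a surjection $\Sigma^p\to\{0,1\}^g$. Then $\ell=p\lceil v/g\rceil$, and $\sigma^{(1-\eta)\ell}=O(2^{(1-\eta/2)v})$.

A clause depends on at most $wp$ positions, so it is expressed by at most $\sigma^{wp}$ patterns. If $\omega'$ is small enough, their width is at most $\omega\ell$, and the extra patterns increase the running time by a factor of only $O(2^{\eta v/4})$. ∎

For the rest of this section, fix an instance of *Pattern Avoidance* of length $\ell_0$ and width at most $w=\lfloor\omega\ell_0\rfloor$. The constant $\omega$ is chosen last. We call a quantity *small* if it is at most $2^{\xi\ell_0}(M\ell_0)^{O(1)}$, where $\xi\to0$ as $\omega\to0$. Define $\epsilon_1>0$ by
$$(\gamma-\epsilon)^{1-1/\sigma}=\sigma^{1-\epsilon_1}.$$
When we call a randomized algorithm many times, we amplify its success probability by repetition.

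### Consensus String with Outliers

We will draw the input strings from a slightly perturbed uniform distribution. The perturbation is chosen so that the cost of $x$ reveals the number $F(x)$ of patterns that $x$ matches.

Let $P$ be the least power exceeding $w$ of some prime divisor of $\sigma$. Add fewer than $P\le\sigma w$ unused positions, so that the new length satisfies $\ell-2\equiv-1\pmod P$. By Lucas' theorem,
$$\sigma\nmid\binom{\ell-2}{u}\qquad\text{for }0\le u\le w.\tag{2}$$

Let $Z_r$ denote a binomial variable with $r$ trials and success probability $1/\sigma$. Let $h-1$ be a most likely value of $Z_{\ell-2}$. Then $\Pr[Z_{\ell-2}=h-1]\ge1/\ell$, and hence $\Pr[Z_\ell=h]\ge1/(\sigma\ell)$. Define
$$\psi(a)=\max(a-h,0),\qquad\chi_{U,\pi}(x)=\prod_{j\in U}\big(\sigma[x[j]=\pi[j]]-1\big),$$
where $U$ is a set of positions.

**Lemma 5.** *There are efficiently computable rationals $\lambda_0,\dots,\lambda_w$ such that, for uniformly random $s\in\Sigma^\ell$ and $|U|\le w$,*
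$$E\big[\psi(\operatorname{agr}(x,s))\,\chi_{U,\pi}(s)\big]=\lambda_{|U|}\,\chi_{U,\pi}(x).$$
*For $1\le t\le w$, the number $\lambda_t$ is nonzero and $1/|\lambda_t|$ is small.*

*Proof.* For one position $j$ and any function $f$ on $\{0,1\}$,
$$E\Big[f\big([s[j]=x[j]]\big)\big(\sigma[s[j]=\pi[j]]-1\big)\Big]=\frac{f(1)-f(0)}\sigma\big(\sigma[x[j]=\pi[j]]-1\big).$$
Applying this at each position of $U$ proves the identity, with
$$\lambda_t=\sigma^{-t}E[(\Delta^t\psi)(Z_{\ell-t})],$$
where $\Delta$ is the forward difference operator. This argument works for any function $\psi$ and any length.

We have $\Delta\psi(a)=[a\ge h]$, so $\lambda_1\ge1/(\sigma^2\ell)$.

Now let $t=u+2$. Since $\Delta^2\psi(a)=[a=h-1]$, the number $\sigma^2\lambda_t$ is the coefficient of degree $u$ for the function $[a=h-1]$ on strings of length $\ell-2$. Apply the identity in that setting with $\pi=x$, and sum over all $U$ of size $u$. This gives
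$$\sigma^2\lambda_t(\sigma-1)^u\binom{\ell-2}u=\Pr[Z_{\ell-2}=h-1]\cdot J.$$
Here $J=\sum_{|U|=u}\chi_{U,x}(s)$ for any $s$ with $\operatorname{agr}(x,s)=h-1$. By symmetry, $J$ does not depend on the choice of $s$. It is a value of a Krawtchouk polynomial.

Each summand of $J$ is an integer congruent to $(-1)^u$ modulo $\sigma$. By (2), $J\ne0$, so $|J|\ge1$. Therefore
$$1/|\lambda_t|\le\sigma^2\ell(\sigma-1)^u\binom{\ell-2}u,$$
which is small. ∎

**Construction.** The indicator of matching $(C,\pi)$ equals $\sigma^{-|C|}\sum_{U\subseteq C}\chi_{U,\pi}$. With sums over all input patterns, define
$$\bar F=\sum_{(C,\pi)}\sigma^{-|C|},\qquad\nu(s)=\sum_{(C,\pi)}\sigma^{-|C|}\sum_{\emptyset\ne U\subseteq C}\frac{\chi_{U,\pi}(s)}{\lambda_{|U|}}.$$
For uniform $s$ we have $E[\nu(s)]=0$. By Lemma 5,
$$E[\psi(\operatorname{agr}(x,s))\,\nu(s)]=F(x)-\bar F.$$
Moreover $|\nu|\le W$, where $W=1+M\max_{1\le t\le w}1/|\lambda_t|$ is small.

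Put $\kappa=1/(8\sigma\ell W)$. Draw $n=\Theta(\ell^3/\kappa^2)$ independent strings from the distribution with density $1-\kappa\nu$ relative to the uniform one. This can be done by rejection sampling. Both $n$ and the sampling time are small. We ask to retain
$$n^*=\Big\lceil n\Big(\Pr[Z_\ell>h]+\frac1{2\sigma\ell}\Big)\Big\rceil$$
of the strings, so $k=n-n^*$.

**Lemma 6.** *With probability at least $9/10$, the following holds for every $x$. The sum of the $n^*$ largest agreements between $x$ and the sampled strings is within $n\kappa/3$ of*
$$n^*h+n\big(\lambda_0+\kappa\bar F-\kappa F(x)\big).$$

*Proof.* Under the perturbed distribution, $\psi(\operatorname{agr}(x,s))$ has mean $\lambda_0-\kappa(F(x)-\bar F)$. The probability of any event differs from its uniform probability by at most $1/(8\sigma\ell)$.

Apply Hoeffding's inequality and a union bound over all $\sigma^\ell$ strings $x$. With probability at least $9/10$, the following hold for every $x$:

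- the sample mean of $\psi(\operatorname{agr}(x,s))$ is within $\kappa/3$ of its expectation;
- the sample frequencies of the events $\operatorname{agr}(x,s)>h$ and $\operatorname{agr}(x,s)\ge h$ are within $1/(8\sigma\ell)$ of their expectations.

Since $\Pr[Z_\ell=h]\ge1/(\sigma\ell)$, at most $n^*$ strings have agreement above $h$, and at least $n^*$ have agreement at least $h$. So the sum of the $n^*$ largest agreements is exactly $n^*h+\sum_s\psi(\operatorname{agr}(x,s))$. ∎

*Proof of Theorem 5, first case.* Set
$$d=\big\lfloor n^*(\ell-h)-n(\lambda_0+\kappa\bar F-\kappa/2)\big\rfloor.$$
When the conclusion of Lemma 6 holds, the new instance is a yes-instance exactly when $F(x)=0$ for some $x$.

If $d<0$, the answer is no. If $\delta=d/n^*\ge(1-1/\sigma)\ell$, the answer is yes, as the consensus of any $n^*$ strings shows. Otherwise the assumed algorithm takes time $\sigma^{(1-\epsilon_1)\ell}$ times a small factor. Since $\ell\le(1+\sigma\omega)\ell_0$, Lemma 4 applies once $\omega$ is small enough. ∎

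### Closest String

We use two large constants $p$ and $r$, where $\sigma$ divides $p$. Both are fixed before $\omega$.

**Construction.** A word of length $p$ is *balanced* if each symbol occurs in it exactly $p/\sigma$ times. There are at least $\sigma^p/(p+1)^\sigma$ balanced words. So they can be mapped onto $\Sigma^{p_0}$ with $p_0=p-O(\log p)$.

We use this map to encode the unknown string by $b$ balanced *blocks*. We pad so that $r$ divides $b$. The new length is
$$\ell=pb\le(p/p_0)\ell_0+O(1).$$
A string is *balanced* if all its blocks are. Each original pattern becomes at most $\sigma^{pw}$ *block patterns*, each of which prescribes the contents of at most $w$ blocks.

The *$\alpha$-set* of a block is the set of its positions that hold the symbol $\alpha$. A *probe* selects a nonempty set of blocks. For each selected block it specifies one symbol $\alpha$ and a set $U$ of $p/\sigma$ positions in the block. A string *matches* the probe if, in every selected block, the $\alpha$-set is the specified set $U$.

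**Lemma 7.** *Given $M'$ probes, each selecting at most $t$ blocks, one can construct a Closest String instance with at most $(\sigma^b+M')\sigma^{tp}$ strings and radius $(1-1/\sigma)\ell+tp$. It is a yes-instance exactly when some balanced string matches none of the probes.*

*Proof.* We first express the conditions on $x$ by requirements of the form
$$\operatorname{agr}(x,s)\ge\ell/\sigma-e,\qquad0\le e\le tp.$$

Impose this requirement with $e=0$ for each of the $\sigma^b$ strings $s$ that are constant on every block. Choosing a rarest symbol of $x$ in each block shows that these requirements hold exactly when $x$ is balanced.

For a probe on $t'$ blocks, define $s$ as follows. An unselected block is filled with $0$. A block selected with $(\alpha,U)$ holds $\alpha$ outside $U$ and some other symbol on $U$.

Let $x$ be balanced. It has agreement $p/\sigma$ with $s$ on each unselected block. On a selected block, the agreement is $0$ if the $\alpha$-set is $U$. Otherwise some $\alpha$ lies outside $U$, and the agreement is at least $1$. So $x$ fails to match the probe exactly when it satisfies the requirement with $e=t'p/\sigma-1$.

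Now append $tp$ positions. For each requirement $(s,e)$, output all strings $s\,0^e\,u$ with $u\in\Sigma^{tp-e}$. A string $xy$ is within the stated radius of all of them exactly when
$$\operatorname{agr}(x,s)+\big|\{j\le e:y[j]=0\}\big|\ge\ell/\sigma.$$
This inequality implies the requirement, and it is equivalent to the requirement when $y=0^{tp}$. ∎

For $\sigma\ge3$, a probe sees only part of each selected block. We use parity checks to recover whole blocks.

Let $D=3\sigma$. For each symbol $\alpha$, draw three independent uniformly random partitions of the blocks into groups of size $r$. Call these groups *$\alpha$-checks*. Every block lies in $D$ checks in total. Checks from different partitions count as different.

**Claim 1.** *There is a constant $\zeta>0$ such that, with probability at least $8/9$, every set $X$ of at most $\zeta b$ blocks meets at least $(D-5/4)|X|$ checks.*

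*Proof.* Fix $X$ of size $i\le b/(2r)$. In each partition, reveal the groups of its blocks one at a time. Each block lands in a group already met by $X$ with probability at most $2ri/b$. The claim fails for $X$ only if this happens more than $5i/4$ times among the $Di$ placements. So the total failure probability is at most
$$\sum_{1\le i\le\zeta b}\Big(\frac{eb}i\Big)^i2^{Di}\Big(\frac{2ri}b\Big)^{5i/4}\le\sum_{i\ge1}10^{-i}=\frac19$$
when $\zeta$ is small enough. ∎

Assume from now on that Claim 1 holds, and that $\omega$ is small enough to ensure $3w\le\zeta b$. The *value* of an $\alpha$-check is the sum in $\mathbb F_2^p$ of the indicator vectors of the $\alpha$-sets of its blocks.

**Lemma 8.** *For every nonempty set $C$ of at most $w$ blocks, one can efficiently find a set $X\supseteq C$ of fewer than $3|C|$ blocks with the following properties. Let $Y$ be the set of blocks outside $X$ that lie in checks meeting $X$.*

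1. *The set $Y$ is nonempty, and each block of $Y$ lies in exactly one check that meets $X$. Call the symbol of that check the symbol of the block.*
2. *The contents of $X$ are determined by the values of the checks meeting $X$, together with the $\alpha$-set of each block of $Y$ for its own symbol $\alpha$.*

*Proof.* Start with $X=C$. While some block outside $X$ lies in two checks that meet $X$, add it to $X$. Each addition brings at most $D-2$ new checks. Thus $X$ always meets at most $(D-2)|X|+2|C|$ checks. If $|X|$ reached $3|C|$, Claim 1 would give $\frac34|X|\le2|C|$, a contradiction. So the process stops earlier.

If $Y$ were empty, $X$ would meet only $D|X|/r$ checks, contrary to Claim 1. This proves the first property.

Suppose two fillings of $X\cup Y$ give the same data but differ on $X$. Then, for some $\alpha$, the set $X'\subseteq X$ of blocks whose $\alpha$-sets differ is nonempty.

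Some $\alpha$-check meets $X'$ in exactly one block. Otherwise $X'$ would meet at most $\frac32|X'|$ of the $\alpha$-checks, and so at most $(D-\frac32)|X'|$ checks in all, contrary to Claim 1.

Every other block of that check lies either in $X\setminus X'$ or in $Y$, where its symbol is $\alpha$. The $\alpha$-sets of these blocks are the same in both fillings. So the check has different values in the two fillings, a contradiction. ∎

*Proof of Theorem 5, second case.* There are $Db/r$ checks, so there are $2^{D\ell/r}$ ways to assign values to all of them. We try each assignment and create two kinds of probes.

First, for each $\alpha$-check, we create a probe for every tuple of $\alpha$-sets on its $r$ blocks that gives the wrong value. A balanced string avoids these probes exactly when its checks have the assigned values.

Second, for each block pattern on a set $C$, take $X$ and $Y$ from Lemma 8. Enumerate all balanced fillings of $X\cup Y$ that extend the pattern and give the assigned values to the checks meeting $X$. For each filling, create the probe on $Y$ that records each block's $\alpha$-set for its own symbol $\alpha$. By Lemma 8, a balanced string with the assigned check values matches the block pattern exactly when it matches one of these probes.

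Hence the *Pattern Avoidance* instance has a solution exactly when, for some assignment, a balanced string avoids all probes. Each probe selects at most $t=3Drw$ blocks, and the number of probes is small.

Apply Lemma 7 and run the assumed algorithm. If its running time is $(\gamma-\epsilon)^dL^c$, the total time is
$$2^{D\ell/r}\cdot\sigma^{c\ell/p}\cdot\sigma^{(1-\epsilon_1)\ell}$$
times a small factor. Choose $p$ and $r$ large enough, and then $\omega$ small enough. The total is then at most $\sigma^{(1-\epsilon_1/2)\ell_0}M^{O(1)}$, and Lemma 4 completes the proof. ∎

## 5 Conclusions and Future Work

Over an alphabet of size $\sigma$, each error per read costs a factor of $\sigma^{\sigma/(\sigma-1)}$ in the running time. This holds whether errors are bounded on average or in the worst case. Table 1 summarizes the results.

| Problem | Running time, up to polynomial factors | Base optimal under the CNF-SAT assumption |
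|---|---|---|
| *Consensus String with Outliers* | $\gamma^\delta2^{O(\sqrt{\delta\log L})}$ | yes |
| *Consensus Patterns* | $\gamma^\delta2^{O(\sqrt{\delta\log L})}$ | not proved here |
| *Closest String* | $\gamma^d$ randomized, $\gamma^{d+o(d)}$ deterministic | yes |
| *Closest Substring* and the outlier versions | $\gamma^d2^{O(\sqrt{d\log(2Qd)})}Q^{O(\log2d)}$ | yes |

*Table 1: Bounds for a fixed alphabet, with $\gamma=\sigma^{\sigma/(\sigma-1)}$ and $Q=(k+1)m$.*

Two questions remain. In Theorem 2, the degree of the polynomial grows as the base approaches $\gamma$, and we do not know whether this is necessary. We also leave open the matching lower bound for *Consensus Patterns*, where a reduction must control the overlapping windows of each text.

## References

1. A. Abboud, N. Fischer, E. Goldenberg, Karthik C. S. and R. Safier. Can you solve Closest String faster than exhaustive search? *ESA*, 2023.
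2. C. Boucher, C. Lo and D. Lokshtanov. Outlier detection for DNA fragment assembly. arXiv:1111.0376, 2011.
3. C. Boucher and B. Ma. Closest string with outliers. *BMC Bioinformatics* 12(S1):S55, 2011.
4. Z.-Z. Chen, B. Ma and L. Wang. Randomized fixed-parameter algorithms for the closest string problem. *Algorithmica* 74, 2016.
5. N. Fischer and M. Habib. An optimal algorithm for binary Closest String. arXiv:2605.31417, 2026.
6. J. Gramm, R. Niedermeier and P. Rossmanith. Fixed-parameter algorithms for Closest String and related problems. *Algorithmica* 37, 2003.
7. D. Helmbold, R. Schapire, Y. Singer and M. Warmuth. A comparison of new and old algorithms for a mixture estimation problem. *Machine Learning* 27, 1997.
8. D. Lokshtanov, D. Marx and S. Saurabh. Slightly superexponential parameterized problems. *SIAM J. Comput.* 47, 2018.
9. B. Ma and X. Sun. More efficient algorithms for closest string and substring problems. *SIAM J. Comput.* 39, 2009.
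10. D. Marx. Closest substring problems with small distances. *SIAM J. Comput.* 38, 2008.
11. R. Moser and D. Scheder. A full derandomization of Schöning's $k$-SAT algorithm. *STOC*, 2011.
12. OpenAI. The exponential time hypothesis is false. Preprint, 2026.
13. L. Orseau, T. Lattimore and S. Legg. Soft-Bayes: Prod for mixtures of experts with log-loss. *ALT*, 2017.
14. R. Schuler. An algorithm for the satisfiability problem of formulas in conjunctive normal form. *J. Algorithms* 54, 2005.
15. M. Sipser and D. Spielman. Expander codes. *IEEE Trans. Inform. Theory* 42, 1996.
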